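\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\Emb}{\mathfrak{Emb}}
\newcommand{\Embfr}{\mathfrak{Emb}^{\mathrm{fr}}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\FLeg}{\mathfrak{FLeg}}
\newcommand{\FLegO}{\widehat{\mathfrak{FLeg}}}
\newcommand{\Hor}{\mathfrak{Hor}}
\newcommand{\FHor}{\mathfrak{FHor}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\im}{\operatorname{Image}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
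\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Homotopy types of formal Legendrian and horizontal embedding spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type of every connected component of the space of formal Legendrian embeddings in $\R^3$. It is the product of $\NS^1\times\Omega^2\NS^3$ with an explicit aspherical space. We also show that every component of the space of horizontal embeddings in the standard Engel $\R^4$ is the product of $\SO(3)\times\Omega^2\NS^3$ with the space of long knots. Previously the fundamental groups were known, the first of them up to an extension and a possible torsion term. We show that this term never occurs in $\R^3$, and we compute it for every knot in every closed tight contact $3$--manifold, where it measures the intersections of the knot with $2$--spheres.
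\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction.}

Part of the information carried by a Legendrian knot is purely homotopical: the smooth knot, together with a deformation of its tangent vector into the contact planes. Keeping only this part leads to the space $\FLeg$ of formal Legendrian embeddings. Bennequin \cite{Bennequin} and Chekanov \cite{Chekanov} showed that the inclusion of the genuine Legendrian embeddings into $\FLeg(\R^3)$ is neither surjective nor injective on connected components. K\'alm\'an \cite{Kalman} later used contact homology to detect loops. To decide whether such an invariant of families sees anything beyond algebraic topology, one has to know the homotopy type of $\FLeg$.

Fern\'andez, Mart\'inez-Aguinaga and Presas \cite{FMP} studied its fundamental group. For each component they obtained an exact sequence
\begin{equation}\label{eq:FMP}
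0\to\Z\oplus\Z_m\to\pi_1(\FLeg(\R^3))\to\pi_1(\Emb(\NS^1,\R^3))\oplus\Z\to0
\end{equation}
with an unspecified $m\geq0$, where $\Z_0=\Z$, and they proved that $m=0$ for the unknot and for torus knots \cite[Theorem 3.4.1]{FMP}. They also proved that the space $\Hor(\R^4)$ of horizontal embeddings in the standard Engel $\R^4$ has the same fundamental group as its formal counterpart, namely $\Z\oplus\Z_2$ \cite[Theorems 7.1.1 and 7.1.2]{FMP}, and they proposed the higher homotopy groups as the next problem. Casals and del Pino \cite{CdP} established the full $h$--principle for horizontal embeddings, which reduces that problem to a formal one. Since then, several components of the space of genuine Legendrian embeddings have been described \cite{FMP2,FM}, and Mart\'inez-Aguinaga \cite{MA} has shown that $\FLeg(\NS^3)\to\Emb(\NS^1,\NS^3)$ is never onto on $\pi_k$ for $k\geq3$. As far as we know, the homotopy types of $\FLeg(\R^3)$ and $\Hor(\R^4)$ have not been determined.

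We determine both of them. Let $K$ be any knot type, $G_K$ its group, and $\SM_K$ the mapping class group of its exterior relative to the boundary. In Section \ref{sec:FLeg} we prove that every component of $\FLeg(\R^3)$ of type $K$ is weakly equivalent to
\[
\NS^1\times\Omega^2\NS^3\times K(G_K\rtimes\SM_K,1).
\]
Its fundamental group is therefore $\Z^2\times(G_K\rtimes\SM_K)$, and its higher homotopy groups are $\pi_k\cong\pi_{k+2}(\NS^3)$, whatever the knot. In the sequence (\ref{eq:FMP}) we always have $m=0$, and the sequence never splits. In Section \ref{sec:Hor} we prove that every component of $\Hor(\R^4)$ is weakly equivalent to
\[
\SO(3)\times\Omega^2\NS^3\times\SK_4,
\]
where $\SK_4$ is the space of long knots in $\R^4$. For instance, $\pi_2(\Hor(\R^4))\cong\Z\oplus\Z_2$.

We then leave euclidean space. In Section \ref{sec:closed} we show that the term $\Z_m$ of (\ref{eq:FMP}) does occur in other manifolds, and we compute it. For any knot in any closed tight contact $3$--manifold, $m$ is the greatest common divisor of the intersection numbers of the knot with embedded $2$--spheres. In Section \ref{sec:Engel} we show that, in an aspherical Engel manifold, the $\Z_2$ of \cite{FMP} persists for null--homotopic knots and becomes $\Z$ for all the others. On $\NS^1\times\NS^3$ it can be any cyclic group.

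The euclidean results rest on a computation of the derivative map $\Emb(\NS^1,\R^n)\to L\NS^{n-1}$ up to homotopy, carried out in Section \ref{sec:smooth}. Two of its ingredients are known. The comparison of closed and long knots is due to Budney and Cohen \cite{Budney,BC}. The deformation of tangents into secants is used in \cite{FMP}, and it shows that the derivative map of long knots is null--homotopic, as in Sinha \cite{Sinha}. In codimension at least three, Turchin and Willwacher \cite{TW} describe the homotopy fiber of the derivative map of spherical knots in terms of long knots, and Theorem \ref{thm:euclid}(ii) should be seen as an explicit form of their description for circles. The additional points here are the classical dimension $n=3$, where a knot complement is only a homology circle, and a splitting that is special to $n=4$.

We make no claim about the kernel or the image of the map from genuine to formal Legendrian families. In Section \ref{sec:closed} we do not treat overtwisted structures whose Euler class is non zero on some sphere.

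\section{Embeddings of the circle and the derivative map.}\label{sec:smooth}

We write $\NS^1=\R/\Z$, and we give all spaces of smooth maps the $C^\infty$--topology. The $C^r$--topology used in \cite{FMP} gives the same weak homotopy types. The symbol $\simeq$ between spaces means weak homotopy equivalence, and we replace spaces by CW approximations when needed. The free loop space of $Y$ is $LY$. Based loops in $\NS^{n-1}$ are based at $e_1$, and $\hofib$ denotes the homotopy fiber over the constant loop. Throughout, $n\geq3$.

\subsection{Formal embeddings.}

\begin{definition}
Let $\SD$ be a distribution of rank $r$, with $2\leq r<n$, on an orientable Riemannian $n$--manifold $M$. A \emph{formal embedding tangent to $\SD$} is a pair $(\gamma,F_s)$, where $\gamma\in\Emb(\NS^1,M)$ and $F_s$, $s\in[0,1]$, is a path of unit vector fields along $\gamma$ with $F_0=\gamma'/|\gamma'|$ and $F_1\in\SD$.
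\end{definition}

We denote the space of these pairs by $\FF(M,\SD)$. It is called $\FLeg(M)$ for a contact $3$--manifold and $\FHor(M)$ for an Engel manifold. A trivialization of $TM$ defines the \emph{derivative map}
\[
D\colon\Emb(\NS^1,M)\to L\NS^{n-1},\qquad D\gamma=\gamma'/|\gamma'|.
\]

\begin{lemma}\label{lem:pullback}
If the first $r$ vectors of the trivialization span $\SD$, then $\FF(M,\SD)\simeq L\NS^{r-1}\times\hofib(D)$, compatibly with the projections to $L\NS^{r-1}\times\Emb(\NS^1,M)$.
\end{lemma}
\begin{proof}
By definition, $\FF(M,\SD)$ is the homotopy pullback of $D$ and the inclusion $L\NS^{r-1}\to L\NS^{n-1}$. This inclusion is null--homotopic because $r<n$.
\end{proof}

The map $(\gamma,F_s)\mapsto(\gamma,F_1)$ is a fibration. Its fiber is a space of paths in $L\NS^{n-1}$ with fixed ends, so the fundamental group of the fiber is $\pi_2(L\NS^{n-1})$. Evaluation at $t=0$ gives a split exact sequence
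\begin{equation}\label{eq:pi2L}
0\to\pi_3(\NS^{n-1})\to\pi_2(L\NS^{n-1})\to\pi_2(\NS^{n-1})\to0.
\end{equation}

\begin{definition}
For $n=3,4$, the \emph{twist loop} $\zeta\in\pi_1(\FF(M,\SD))$ is the image of a generator of $\pi_3(\NS^{n-1})\cong\Z$.
\end{definition}

Along the twist loop only the path $F_s$ moves. In the Engel $\R^4$ it is the class of the area twist of \cite[Section 5.3]{FMP}.

\subsection{Closed knots and long knots.}

Let $\SK_n$ be the space of embeddings $f\colon\R\to\R^n$ with $f(s)=se_1$ for $|s|\geq1$ and $|f(s)|\leq1$ for $|s|\leq1$. Set
\begin{align*}
\SP_n&=\{(f,q)\in\SK_n\times\R^n: q\notin f(\R)\},\\
E_n&=\{\gamma\in\Emb(\NS^1,\R^n):\gamma(0)=0,\ \gamma'(0)\in\R_{>0}e_1\}.
\end{align*}
Consider the orientation preserving M\"obius involution of $\NS^n=\R^n\cup\{\infty\}$ given by $\sigma(x)=(-x_1,x_2,\ldots,x_n)/|x|^2$, and put $s(t)=-\cot(\pi t)$. We define
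\[
\cl\colon\SP_n\to E_n,\qquad \cl(f,q)(t)=\sigma\big(f(s(t))-q\big).
\]
Near $t=0$ this curve equals $-u\,\sigma(e_1+uq)$ with $u=\tan(\pi t)$, so it is smooth and belongs to $E_n$. The next lemma is a form of \cite[Proposition 2.2]{Budney}. We include the proof because we need this particular map.

\begin{lemma}\label{lem:cl}
The map $\cl$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
Define $E_n'$ like $E_n$, with $\NS^n$ in place of $\R^n$. Closing long knots through the point at infinity, $f\mapsto\sigma\circ f\circ s$, is a weak equivalence $\SK_n\to E_n'$; see \cite[Proposition 4.1]{BC}. The space $\SP_n'=\{(\beta,x):x\notin\beta(\NS^1)\}$ is a fiber bundle over $E_n'$, and $\SP_n$ is its pullback. Hence $(f,q)\mapsto(\sigma\circ f\circ s,\sigma(q))$ is a weak equivalence $\SP_n\to\SP_n'$.

Every point of $\NS^n\setminus\{0\}$ is $\sigma(q)$ for a unique $q\in\R^n$. The M\"obius map $m_q(y)=\sigma(\sigma(y)-q)$ fixes $0$, has the identity as differential there, and sends $\sigma(q)$ to $\infty$. So $(\beta,\sigma(q))\mapsto(m_q\circ\beta,q)$ is a homeomorphism $\SP_n'\to E_n\times\R^n$. The resulting map $\SP_n\to E_n$ is $\cl$.
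\end{proof}

Let $\NS^{n-2}$ be the unit sphere of $e_1^\perp$, and define
\[
j\colon\NS^{n-2}\times\SK_n\to E_n,\qquad j(p,f)=\cl(f,-2p).
\]

\begin{lemma}\label{lem:j}
The map $j$ induces an isomorphism in integral homology. For $n\geq4$ it is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
The map $(p,f)\mapsto(f,-2p)$ is a map of bundles over $\SK_n$. On the fiber over $f$ it is the inclusion into $\R^n\setminus f(\R)$ of a sphere that links $f$ once. By Alexander duality this is a homology isomorphism. For $n\geq4$ both fibers are simply connected, so it is a weak equivalence. Compare the Serre spectral sequences, respectively the long exact sequences, and apply Lemma \ref{lem:cl}.
\end{proof}

\subsection{The derivative map in euclidean space.}

With the euclidean trivialization, $D$ restricts to a map $D_0\colon E_n\to\Omega\NS^{n-1}$. Consider also the family of great circles
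\[
g\colon\NS^{n-2}\to\Omega\NS^{n-1},\qquad g(p)(t)=\cos(2\pi t)e_1+\sin(2\pi t)p.
\]

\begin{proposition}\label{prop:derivative}
The map $D_0\circ j$ is homotopic to $(p,f)\mapsto g(p)$. The class of $g$ in $\pi_{n-2}(\Omega\NS^{n-1})\cong\Z$ is $\pm(1+(-1)^n)$.
\end{proposition}
\begin{proof}
Let $\tau_x$ be the reflection in the hyperplane $x^\perp$. The differential of $\sigma$ at $x\neq0$ is a positive multiple of $R(x)=\tau_{e_1}\tau_x$. Therefore, with $s=s(t)$,
\[
D_0(j(p,f))(t)=R\big(f(s)+2p\big)\,\frac{f'(s)}{|f'(s)|}.
\]
We deform the two factors without changing them for $|s|\geq4$, so that all the loops involved remain continuous and based at $e_1$.

In the first factor, move $f(s)$ linearly to $se_1$. This takes place in the unit ball, so the argument of $R$ never vanishes. Replace the second factor by
\[
\frac{f(s+h)-f(s)}{|f(s+h)-f(s)|},\qquad 0<h\leq3.
\]
This is defined because $f$ is injective, and it tends to $f'(s)/|f'(s)|$ as $h\to0$. For $h=3$, at most one of $s$ and $s+3$ lies in $[-1,1]$. Since $|f(s)-se_1|\leq2$, the first coordinate of $f(s+3)-f(s)$ is at least $1$. We can thus move the second factor linearly to $e_1$, normalizing along the way.

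We are left with the loop $t\mapsto R(s(t)e_1+2p)e_1$. Writing $s(t)=-2\cot\vartheta$ with $\vartheta\in(0,\pi)$, this vector is $\cos(2\vartheta)e_1+\sin(2\vartheta)p$. So the loop is $g(p)$, up to an increasing reparametrization that does not depend on $p$.

The class of $g$ is the degree of the adjoint map $\NS^{n-2}\times\NS^1\to\NS^{n-1}$. This map sends each of the regions $0<t<\frac12$ and $\frac12<t<1$ diffeomorphically onto $\NS^{n-1}\setminus\{\pm e_1\}$. It is invariant under the involution $(p,t)\mapsto(-p,-t)$, which exchanges the two regions and has degree $(-1)^n$. The formula follows. For $n=4$ this degree is computed in \cite[Lemma 5.2.1]{FMP}.
\end{proof}

\begin{theorem}\label{thm:euclid}
Let $\SD$ be any distribution of rank $r$ on $\R^n$, with $2\leq r<n$.
\begin{itemize}
\item[(i)] If $n$ is odd, then $D_0$ is null--homotopic and
\[
\FF(\R^n,\SD)\simeq L\NS^{r-1}\times\Omega^2\NS^{n-1}\times E_n.
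\]
The map to $L\NS^{r-1}\times\Emb(\NS^1,\R^n)$ corresponds to forgetting the middle factor and including $E_n$.
\item[(ii)] If $n\geq4$, then $\FF(\R^n,\SD)\simeq L\NS^{r-1}\times\hofib(g)\times\SK_n$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $\R^n$ is contractible, there is an oriented trivialization as in Lemma \ref{lem:pullback}, and it is homotopic to the euclidean one. So it suffices to find $\hofib(D)$ for the euclidean derivative map. After translating, we may assume that $\gamma(0)=0$. Then $\gamma\mapsto D\gamma(0)$ is a fiber bundle over $\NS^{n-1}$ with fiber $E_n$, and $D$ is a map of fibrations over $\NS^{n-1}$. Hence $\hofib(D)\simeq\hofib(D_0)$. Part (ii) now follows from Lemma \ref{lem:j} and Proposition \ref{prop:derivative}.

Let $n$ be odd, so that $D_0\circ j$ is null--homotopic. Take a component $E$ of $E_n$ and the corresponding component $Z$ of $\NS^{n-2}\times\SK_n$. By Lemma \ref{lem:j}, the suspension $\Sigma Z\to\Sigma E$ of $j$ is a homology isomorphism between simply connected spaces, and hence a weak equivalence. Consequently
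\[
j^*\colon[E,\Omega\NS^{n-1}]=[\Sigma E,\NS^{n-1}]\longrightarrow[\Sigma Z,\NS^{n-1}]=[Z,\Omega\NS^{n-1}]
\]
is a bijection. Thus $D_0$ is null--homotopic, and $\hofib(D_0)\simeq\Omega^2\NS^{n-1}\times E_n$ over $E_n$.
\end{proof}

\subsection{The derivative map in aspherical manifolds.}

The following statement is used only in Sections \ref{sec:closed} and \ref{sec:Engel}. Note that the degree of maps $\NS^2\times\NS^1\to\NS^3$ identifies $\pi_2(L\NS^3)$ with $\Z$.

\begin{proposition}\label{prop:aspherical}
Let $M$ be an aspherical $n$--manifold without boundary, with a trivialization of $TM$. Let $\mathcal{E}$ be a component of $\Emb(\NS^1,M)$.
\begin{itemize}
\item[(i)] If the knots in $\mathcal{E}$ are not null--homotopic, then the pullback of $D$ to the universal cover of $\mathcal{E}$ is null--homotopic.
\item[(ii)] If $n=4$ and they are null--homotopic, then $D_*\colon\pi_2(\mathcal{E})\to\Z$ has image $2\Z$.
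\end{itemize}
\end{proposition}
\begin{proof}
The universal cover $\tilde M$ is contractible and $\pi=\pi_1(M)$ is torsion free. Let $C$ be the oriented real blow up of $\tilde M\times\tilde M$ along the diagonal. Its interior is the space of pairs of distinct points, and its boundary is the unit tangent bundle $\tilde M\times\NS^{n-1}$. Both $C$ and $\partial C$ are simply connected. By excision, $H_*(C,\partial C)$ is the homology of $\tilde M\times\tilde M$ relative to the diagonal, which vanishes. So $\partial C\to C$ is a homotopy equivalence.

The group $\pi\times\Z_2$ acts properly on $C$, by diagonal deck transformations and by exchanging the two points. The action is free because $\pi$ has no element of order two. Hence the quotient of $C$ deformation retracts onto the quotient of $\partial C$, and there is an equivariant retraction $C\to\partial C$. Composing it with the trivialization, we obtain a map $\Psi\colon C\to\NS^{n-1}$ that is $\pi$--invariant and satisfies $\Psi(y,x)=-\Psi(x,y)$. If $\tilde\gamma$ is a lift of a knot $\gamma$, then
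\[
\Psi_h(t)=\Psi\big(\tilde\gamma(t),\tilde\gamma(t+h)\big)
\]
tends to $D\gamma(t)$ as $h\to0^+$.

(i) Over the universal cover of $\mathcal{E}$ we can choose the lifts $\tilde\gamma\colon\R\to\tilde M$ continuously, with $\tilde\gamma(t+1)=a\tilde\gamma(t)$ for a fixed $a\neq1$ in $\pi$. They are injective since $a$ has infinite order. So $\Psi_h$ is defined for $h\in[0,1]$, and it is $1$--periodic in $t$. Now $\Psi_1=b\circ\tilde\gamma$, where $b\colon\tilde M/\langle a\rangle\to\NS^{n-1}$ is given by $b(x)=\Psi(x,ax)$. The map $b$ is null--homotopic because $\tilde M/\langle a\rangle\simeq\NS^1$.

(ii) A $2$--sphere in $\mathcal{E}$ lifts to a sphere of closed knots in $\tilde M$. Its derivative is homotopic to $\Psi_{1/2}\colon\NS^2\times\NS^1\to\NS^3$, which changes sign under $t\mapsto t+\frac12$. So $\Psi_{1/2}$ descends to a map $\NS^2\times(\R/\frac12\Z)\to\R\mathrm{P}^3$ of the same degree. The generator of $H^1(\R\mathrm{P}^3;\Z_2)$ has non zero cube, while every class in $H^1(\NS^2\times\NS^1;\Z_2)$ has zero square. Hence the degree is even. Conversely, homotopic knots in a $4$--manifold are isotopic, so $\mathcal{E}$ contains the round circles of a coordinate chart. Those tangent to $e_1$ at the origin give degree $\pm2$, by Proposition \ref{prop:derivative}.
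\end{proof}

\section{The space of formal Legendrian embeddings in $\R^3$.}\label{sec:FLeg}

Here $\R^3$ carries the standard contact structure $\ker(dz-ydx)$. For a knot type $K$, let $X_K$ be its exterior in $\NS^3$, let $G_K=\pi_1(X_K)$ with a base point on the boundary, and let $\SM_K=\pi_0(\Diff(X_K,\partial X_K))$. The group $\SM_K$ acts on $G_K$, and we set
\[
\Gamma_K=G_K\rtimes\SM_K.
\]
We write $\SK_K\subseteq\SK_3$ and $E_K\subseteq E_3$ for the components of type $K$.

\subsection{The homotopy type.}

\begin{theorem}[Hatcher \cite{HatcherSmale,HatcherKnots}, Hatcher--McCullough \cite{HM}]\label{thm:Hatcher}
The space $\SK_K$ is a classifying space for $\Diff(X_K,\partial X_K)$. It is aspherical, with fundamental group $\SM_K$, and it has the homotopy type of a finite complex. It is contractible for the unknot. For a non trivial torus knot, rotation about the long axis gives an equivalence $\SO(2)\to\SK_K$.
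\end{theorem}

For a general knot, Budney \cite{BudneyKnots} computes $\SK_K$, and hence $\SM_K$, from the JSJ decomposition of $X_K$.

\begin{theorem}\label{thm:FLeg}
There is a weak homotopy equivalence
\[
\FLeg(\R^3)\simeq L\NS^1\times\Omega^2\NS^2\times E_3.
\]
Every connected component of knot type $K$ is weakly equivalent to
\[
\NS^1\times\Omega^2\NS^3\times K(\Gamma_K,1).
\]
\end{theorem}
\begin{proof}
The first statement is Theorem \ref{thm:euclid}(i). We have $L\NS^1\simeq\Z\times\NS^1$, and the Hopf fibration gives $\Omega^2\NS^2\simeq\Z\times\Omega^2\NS^3$. By Lemma \ref{lem:cl}, $E_K$ is equivalent to the bundle of knot complements over $\SK_K$. Base and fiber are aspherical, with fundamental groups $\SM_K$ and $G_K$, and a point outside the unit ball and off the axis gives a section. By Theorem \ref{thm:Hatcher} the monodromy is the natural action of $\SM_K$. Hence $E_K$ is a $K(\Gamma_K,1)$.
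\end{proof}

\begin{remark}
The argument extends to links with $l$ components. Let $E^{(l)}$ be the space of parametrized links whose components all point in the direction $e_1$ at $t=0$. Each coordinate of the derivative map $E^{(l)}\to(\Omega\NS^2)^l$ factors through $D_0$, so it is null--homotopic. The space of formal Legendrian links is therefore equivalent to $(L\NS^1\times\Omega^2\NS^2)^l\times E^{(l)}$.
\end{remark}

\subsection{The homotopy groups.}

\begin{corollary}\label{cor:FLeg}
Choose any base point of knot type $K$ in $\FLeg(\R^3)$.
\begin{itemize}
\item[(i)] $\pi_1(\FLeg(\R^3))\cong\Z^2\times\Gamma_K$, and this group is torsion free. It is $\Z^3$ for the unknot and $\Z^3\times G_K$ for a non trivial torus knot.
\item[(ii)] $\pi_k(\FLeg(\R^3))\cong\pi_{k+2}(\NS^3)$ for all $k\geq2$.
\item[(iii)] In the sequence (\ref{eq:FMP}) we have $m=0$, and the sequence does not split.
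\end{itemize}
\end{corollary}
\begin{proof}
The isomorphisms in (i) and (ii) are read off from Theorem \ref{thm:FLeg}. The first $\Z$ records the degree of $F_1(0)$ along the loop, and the second is generated by $\zeta$. The groups $G_K$ and $\SM_K$ have finite dimensional classifying spaces, so they are torsion free, and so is $\Gamma_K$.

The group $\SO(2)$ of rotations about $e_1$ acts on $E_K$. Let $\rho\in\Gamma_K$ be the class of an orbit; it is central. For a non trivial torus knot, $\rho$ projects to a generator of $\SM_K\cong\Z$, so $\Gamma_K=G_K\times\langle\rho\rangle$. For the unknot, $\Gamma_K=G_K=\Z$. This proves (i).

The map $j$ is $\SO(2)$--equivariant for the diagonal action on $\NS^1\times\SK_K$. Hence the homomorphism $H_1(E_K)\cong H_1(\NS^1\times\SK_K)\to H_1(\NS^1)$ sends $\rho$ to a generator, and $\rho$ has infinite order for every $K$. Up to translations, the component of type $K$ of $\Emb(\NS^1,\R^3)$ is $\SO(3)\times_{\SO(2)}E_K$. Since $\SO(3)\to\NS^2$ has Euler number $\pm2$, its fundamental group is $\Gamma_K/\langle\rho^2\rangle$. By Theorem \ref{thm:euclid}(i), the kernel in (\ref{eq:FMP}) is $\langle\zeta\rangle\times\langle\rho^2\rangle\cong\Z^2$. Thus $m=0$. The image of $\rho$ in the quotient has order two while the middle group is torsion free, so there is no splitting.
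\end{proof}

Two consequences for genuine Legendrian embeddings in $\R^3$ are immediate. A loop that is formally non trivial has infinite order. For $k\geq2$ the group $\pi_{k+2}(\NS^3)$ is finite, so every $k$--sphere of Legendrian embeddings has a formally trivial multiple, and the multiplier can be chosen to depend only on $k$.

\section{The space of horizontal embeddings in $\R^4$.}\label{sec:Hor}

An Engel structure $\SD$ on a $4$--manifold $M$ contains a canonical line field $\mathcal{W}$. We denote by $\Hor(M)$ the space of embedded circles that are tangent to $\SD$ and not everywhere tangent to $\mathcal{W}$. The standard structure on $\R^4$ is $\ker(dy-zdx)\cap\ker(dz-wdx)$. Its line field $\mathcal{W}=\langle\partial_w\rangle$ has no closed orbits, so $\Hor(\R^4)$ contains all horizontal embeddings.

\subsection{The homotopy type.}

\begin{theorem}[Casals--del Pino, {\cite[Theorem 1]{CdP}}]\label{thm:CdP}
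For every Engel manifold, the inclusion $\Hor(M)\to\FHor(M)$ is a weak homotopy equivalence.
\end{theorem}

Let $W$ be the homotopy fiber of $g\colon\NS^2\to\Omega\NS^3$. It is connected because $\Omega\NS^3$ is simply connected.

\begin{lemma}\label{lem:W}
$\NS^1\times W\simeq\SO(3)\times\Omega^2\NS^3$.
\end{lemma}
\begin{proof}
Regard $\SO(3)$ as the space of orthonormal pairs $(p,p')$ in $e_1^\perp$, and let $\varpi\colon\SO(3)\to\NS^2$ be the circle bundle $(p,p')\mapsto p$. Let $P\to W$ be its pullback under $W\to\NS^2$. We compute $P$ in two ways.

By Proposition \ref{prop:derivative}, the Euler class of $\varpi$, which is twice a generator, is the pullback under $g$ of a generator of $H^2(\Omega\NS^3)$. The composition $W\to\NS^2\to\Omega\NS^3$ is null--homotopic. So $P\to W$ has zero Euler class, and $P\simeq\NS^1\times W$.

On the other hand, $P=\hofib(g\circ\varpi)$. For $u\in[0,1]$, the vector
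\[
(1-u)\,g(p)(t)+u\,e_1+u(1-u)(1-\cos2\pi t)\,p'
\]
equals $e_1$ at $t=0$. It never vanishes, since its component along $p'$ is positive when $t\neq0$ and $0<u<1$. After normalization it is a null--homotopy of $g\circ\varpi$. Hence $P\simeq\SO(3)\times\Omega^2\NS^3$.
\end{proof}

\begin{theorem}\label{thm:Hor}
Every connected component of $\FHor(\R^4)$, and of $\Hor(\R^4)$, is weakly equivalent to
\[
\SO(3)\times\Omega^2\NS^3\times\SK_4.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:euclid}(ii), $\FHor(\R^4)\simeq\Z\times\NS^1\times W\times\SK_4$, and $\SK_4$ is connected. Apply Lemma \ref{lem:W} and Theorem \ref{thm:CdP}.
\end{proof}

\subsection{The homotopy groups.}

\begin{corollary}
For every base point and every $k\geq1$,
\[
\pi_k(\Hor(\R^4))\cong\pi_k(\SO(3))\oplus\pi_{k+2}(\NS^3)\oplus\pi_k(\SK_4).
\]
In particular, $\pi_1$ and $\pi_2$ are both isomorphic to $\Z\oplus\Z_2$. For $k\geq3$, the inclusion into the smooth embeddings fits in an exact sequence
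\[
0\to\pi_{k+2}(\NS^3)\to\pi_k(\Hor(\R^4))\to\pi_k(\Emb(\NS^1,\R^4))\to\pi_k(\NS^3)\to0,
\]
whose last map records the tangent direction at $t=0$.
\end{corollary}
\begin{proof}
The first formula follows from Theorem \ref{thm:Hor}. We have $\pi_4(\NS^3)\cong\Z_2$, and $\pi_1(\SK_4)=0$ and $\pi_2(\SK_4)\cong\Z$ by \cite[Proposition 3.9]{Budney}. This gives $\pi_1$ and $\pi_2$.

Translations and multiplication by unit quaternions identify $D$ with the map $\mathrm{id}\times D_0\colon\NS^3\times E_4\to\NS^3\times\Omega\NS^3$. In degrees at least $3$, the map $\varpi$ is onto on homotopy groups and $g\circ\varpi$ is null--homotopic. So $g_*=0$ in these degrees, and hence $(D_0)_*=0$. The exact sequence is now part of the long exact sequence of $\hofib(D)$.
\end{proof}

The problem of computing the higher homotopy groups of $\Hor(\R^4)$ is thus equivalent to the same problem for smooth long knots, given the homotopy groups of $\NS^3$.

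\section{Formal Legendrian embeddings in closed $3$--manifolds.}\label{sec:closed}

In this section $M$ is a closed connected oriented $3$--manifold and $\xi$ is a cooriented contact structure on it. Let $\FLegO(M)$ be the space of pairs $(\gamma,F)$, where $\gamma$ is an embedding and $F$ is a unit section of $\gamma^*\xi$. If $\xi$ is a trivial bundle, this space is $\Emb(\NS^1,M)\times L\NS^1$. We fix a base point $(\gamma,F_s)\in\FLeg(M)$ and write $K=\gamma(\NS^1)$.

\subsection{The statement.}

Let $m(K)\geq0$ be the generator of the subgroup of $\Z$ spanned by the intersection numbers $S\cdot K$, where $S$ runs over the embedded oriented $2$--spheres of $M$.

\begin{theorem}\label{thm:closed}
Assume that the Euler class of $\xi$ vanishes on every embedded sphere, and put $m=m(K)$.
\begin{itemize}
\item[(i)] The twist loop generates a subgroup of $\pi_1(\FLeg(M))$ isomorphic to $\Z_m$.
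\item[(ii)] If no non zero power of the meridian is central in $\pi_1(M\setminus K)$, there is an exact sequence
\[
0\to\Z\oplus\Z_m\to\pi_1(\FLeg(M))\to\pi_1(\FLegO(M))\to0.
\]
\end{itemize}
\end{theorem}

Every tight contact structure satisfies the assumption on the Euler class \cite{Eliashberg}. Every hyperbolic knot satisfies the one in (ii). Note that $m=0$ for all knots when $M$ has no $\NS^1\times\NS^2$ summand. In the tight $\NS^1\times\NS^2$, $m$ is the absolute value of the winding number, so every value occurs.

We will use the following consequence of the prime decomposition and of geometrization; see \cite{AFW}. Cut $M$ along spheres into punctured irreducible manifolds. Then the universal cover $\tilde M$ is obtained by gluing, along boundary spheres and following a tree, copies of $\NS^3$ or $\R^3$ with disjoint open balls removed. It follows that $\pi_2(M)$ is generated, as a module, by embedded spheres. It also follows that \emph{every compact subset of $\tilde M$ has a neighborhood that embeds in $\NS^3$}. Indeed, it lies in a finite subtree of pieces, and each piece can be placed in a ball left empty by the preceding one.

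\subsection{Spheres of framed knots.}

Fix an oriented trivialization of $TM$. Let $\Embfr(M)$ be the space of embeddings of $\NS^1$ together with a unit normal vector field. A \emph{framed sphere} is a map $\Theta\colon\NS^2\to\Embfr(M)$ based at a framing of $\gamma$. It has an evaluation map and a moving frame
\[
\ev\colon\NS^2\times\NS^1\to M,\qquad A\colon\NS^2\times\NS^1\to\SO(3),
\]
where the first column of $A$ is the unit tangent vector. We set
\[
\delta(\Theta)=\tfrac12\deg A.
\]
This is the homomorphism $\pi_2(\Embfr(M))\to\pi_2(L\SO(3))\cong\pi_3(\SO(3))\cong\Z$. We denote its image by $\Delta(M,K)$. The degree is additive under pointwise products of maps to $\SO(3)$, so $\Delta(M,K)$ does not depend on the framing of $\gamma$.

\begin{lemma}\label{lem:irreducible}
If the exterior $X$ of $K$ is irreducible, every framed sphere is homotopic to $z\mapsto\phi_z\circ\gamma$ for some $\phi\in\pi_2(\Diff(M))$.
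\end{lemma}
\begin{proof}
Restriction to a tubular neighborhood of $K$ is a fibration $\Diff(M)\to\Emb(\NS^1\times D^2,M)$ with fiber $\Diff(X,\partial X)$. The relevant component of the base is equivalent to that of $\Embfr(M)$. As $X$ is irreducible with non empty boundary, the components of $\Diff(X,\partial X)$ are contractible \cite{HatcherHaken,HatcherSmale,Ivanov}. So the fibration is onto on $\pi_2$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $\Theta$ be a framed sphere and $N\to M$ a covering. Suppose that $\ev$, precomposed with the $l$--fold cover of $\NS^1$, lifts to a map $\widetilde{\ev}$ with image in a connected open set $U\subseteq N$. Then $\widetilde{\ev}_*[\NS^2\times\NS^1]=0$ in $H_3(U;\R)$. Consequently, the lifted moving frame has degree $2l\,\delta(\Theta)$ in every oriented trivialization of $TU$.
\end{lemma}
\begin{proof}
A change of trivialization $h\colon U\to\SO(3)$ adds $\deg(h\circ\widetilde{\ev})$ to the degree, so the first claim implies the second. If $U$ is not compact, then $H_3(U)=0$. Otherwise $U$ is a finite cover of $M$, and it is enough to prove that $\deg(\ev)=0$. Suppose that this fails. Then the class of $K$ generates a subgroup of finite index of $\pi_1(M)$.

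If this class has finite order, then $\tilde M=\NS^3$. The components of the preimages of the knots give a framed sphere in $\NS^3$ whose evaluation map has non zero degree. But such a sphere is null--homotopic, by Lemma \ref{lem:irreducible} and $\pi_2(\Diff(\NS^3))=0$ \cite{HatcherSmale}.

If it has infinite order, lift $\Theta$ to the finite cover $\hat M$ with fundamental group $\langle K\rangle$. The lifted evaluation map has degree $a\neq0$, and the class $\kappa\in H^2(\hat M;\R)$ dual to the lifted knot is non zero. The trace of the family is a submanifold of $\NS^2\times\hat M$ with trivial normal bundle, so its dual class $x$ satisfies $x^2=0$. However, $x=\pm a u\pm\kappa$, where $u$ generates $H^2(\NS^2)$. Thus $x^2=\pm2a\,u\kappa\neq0$, a contradiction.
\end{proof}

Let $\partial\colon\pi_2(\FLegO(M))\to\pi_2(L\NS^2)$ be the connecting map of the fibration $\FLeg(M)\to\FLegO(M)$. We identify the subgroup $\pi_3(\NS^2)$ in (\ref{eq:pi2L}) with $\Z$.

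\begin{proposition}\label{prop:boundary}
Assume that the Euler class of $\xi$ vanishes on embedded spheres. The class $\partial(\gamma^z,F^z)$ lies in $\pi_3(\NS^2)$ if and only if the normal bundle of the family $\gamma^z$ over $\NS^2\times\NS^1$ is trivial. Moreover, $\im(\partial)\cap\pi_3(\NS^2)=\Delta(M,K)$.
\end{proposition}
\begin{proof}
An element of $\pi_2(L\NS^2)$ is represented by a map $\psi\colon\NS^2\times\NS^1\to\NS^2$. It lies in $\pi_3(\NS^2)$ when $\psi$ has degree zero on $\NS^2\times\{0\}$. In that case $\psi^*\omega=d\alpha$, where $\omega$ is an area form of total area one, and the element is given by the Hopf invariant $H(\psi)=\int\alpha\wedge d\alpha$. This number is invariant under free homotopy.

A point of $\FLeg(M)$ is a point $(\gamma,F)$ of $\FLegO(M)$ together with a path from $D\gamma$ to $F$ in $L\NS^2$. Therefore, up to sign,
\[
\partial(\gamma^z,F^z)=[D\gamma^z]-[F^z].
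\]
We claim that $[F^z]=0$. Let $\nu\colon M\to\NS^2$ be the unit normal to $\xi$. The map $F$ is everywhere orthogonal to $\nu\circ\ev$, and hence homotopic to it. The Euler class of $\xi=\nu^*T\NS^2$ is $2\nu^*[\omega]$, so $\nu^*[\omega]$ vanishes on $\pi_2(M)$. In particular $F$ has degree zero on $\NS^2\times\{0\}$.

To compute $H(F)$, choose a covering $N$ as follows. If $K$ has infinite order in $\pi_1(M)$, take $\pi_1(N)=\langle K\rangle$ and $l=1$. Otherwise take $N=\tilde M$ and let $l$ be the order of $K$. In both cases $H_2(\pi_1(N))=0$, so $H_2(N)$ consists of spherical classes by Hopf's theorem. Thus $\nu^*\omega=d\beta$ on $N$, and Lemma \ref{lem:degree} gives
\[
l\,H(F)=\int_{\NS^2\times\NS^1}\widetilde{\ev}^{\,*}(\beta\wedge d\beta)=0.
\]
This proves the claim.

The normal bundle of the family is the pullback of $T\NS^2$ by $D\gamma^z$. It is trivial exactly when $D\gamma^z$ has degree zero on $\NS^2\times\{0\}$, which is the first assertion. In that case $\gamma^z$ underlies a framed sphere $\Theta$, and $D\gamma^z$ is the composition of $A$ with $\SO(3)\to\NS^2$. On the double cover $\NS^3$ of $\SO(3)$ this projection becomes the Hopf map, so $H(D\gamma^z)=\pm\frac12\deg A=\pm\delta(\Theta)$. Finally, for any framed sphere the bundle $\ev^*\xi$ is trivial, so its underlying sphere of knots lifts to $\FLegO(M)$. The second assertion follows.
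\end{proof}

\subsection{Computation of $\Delta(M,K)$.}

The contact structure plays no role in this subsection. The diffeomorphisms in the next lemma are those that give the factor $\Omega\SO(3)$ of $\Diff(\NS^1\times\NS^2)$ in \cite{HatcherS1S2}.

\begin{lemma}\label{lem:cphi}
For each $\phi\in\pi_2(\Diff(M))$ there is a class $c_\phi\in H^1(M;\Z)$ such that $\delta(\phi\circ J)=\langle c_\phi,[J]\rangle$ for every framed knot $J$. The Poincar\'e dual of any embedded oriented sphere is of the form $c_\phi$.
\end{lemma}
\begin{proof}
In the trivialization, the differentials form a map $d\phi\colon\NS^2\times M\to\operatorname{GL}^+(3)\simeq\SO(3)$. The moving frame of $\phi_z\circ J$ is the product of $d\phi_z$ with the frame of $J$, which does not depend on $z$. So $\delta(\phi\circ J)$ is half the degree of $d\phi$ on $\NS^2\times J$. This integer depends only on the homology class of $J$, and it does so linearly.

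Given a sphere $S$, identify a collar of it with $\{1\leq|x|\leq2\}\subseteq\R^3$. Since $\pi_2(\SO(3))=0$, we may assume that the trivialization is the euclidean one there. Let $a_z\colon[1,2]\to\SO(3)$, $z\in\NS^2$, be smooth loops, equal to the identity near the ends, that represent a generator of $\pi_2(\Omega\SO(3))$. Put $\phi_z(x)=a_z(|x|)x$ on the collar and extend by the identity. Then
\[
d\phi_z(x)v=a_z(|x|)\big(v+\langle v,x\rangle w\big)
\]
for a vector $w=w(z,x)$ orthogonal to $x$. Scaling $w$ to zero deforms $d\phi_z(x)$ to $a_z(|x|)$ through invertible matrices. Hence $d\phi$ factors, up to homotopy, through the collapse $M\to[1,2]/\{1,2\}$ dual to $S$, followed by a map of degree $\pm2$. So $\pm c_\phi$ is dual to $S$.
\end{proof}

\begin{lemma}\label{lem:summand}
Let $M=M'\#M''$, and suppose that $K$ lies in the punctured summand $M_0'=M'\setminus\operatorname{Int}B$. Then $\Delta(M,K)\subseteq\Delta(M',K)$.
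\end{lemma}
\begin{proof}
The covering of $M$ with fundamental group $\pi_1(M_0')$ has the form $M_0'\cup Y$, where $\partial Y=\partial B$. By van Kampen's theorem $Y$ is simply connected, so it embeds in $\tilde M$. A framed sphere $\Theta$ based at $K$ lifts to this covering. The image of the lift lies in $U=M_0'\cup Y_0$, where $Y_0$ is a connected, relatively compact open subset of $Y$ containing $\partial Y$.

A neighborhood of the closure of $Y_0$ in $\tilde M$ embeds in $\NS^3$. By Alexander's theorem, the image of $Y_0$ lies in a ball bounded by the image of $\partial Y$. Diffeomorphisms of $\NS^2$ extend over the ball, so $Y_0$ embeds in $B$ by a map that is the identity on $\partial B$. We obtain an embedding $U\to M'$ that is the identity on $M_0'$. It carries the lift of $\Theta$ to a framed sphere in $M'$ based at $K$. By Lemma \ref{lem:degree}, the trivializations of $TU$ induced from $M$ and from $M'$ give the same value of $\delta$.
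\end{proof}

\begin{proposition}\label{prop:Delta}
$\Delta(M,K)=m(K)\Z$.
\end{proposition}
\begin{proof}
Lemma \ref{lem:cphi} shows that $S\cdot K\in\Delta(M,K)$ for every sphere $S$.

For the converse, write the exterior of $K$ as a connected sum $X'\#M''$, with $X'$ irreducible and $M''$ closed. Then $M=M'\#M''$, and $K$ has exterior $X'$ in $M'$. Any sphere in $M'$ can be moved off the ball $B$, and it then becomes a sphere in $M$. By Lemma \ref{lem:summand} we may therefore assume that $K$ has irreducible exterior in $M$. By Lemmas \ref{lem:irreducible} and \ref{lem:cphi}, every element of $\Delta(M,K)$ is then of the form $\langle c_\phi,[K]\rangle$.

We claim that $c_\phi$ vanishes on $H_1(M_i)$ for each irreducible summand $M_i$ of $M$. This is clear if $\pi_1(M_i)$ is finite. Otherwise $M_i$ is aspherical. Let $J$ be a homotopically non trivial knot in the punctured $M_i$. By Proposition \ref{prop:aspherical}(i), the derivative of any framed sphere in $M_i$ based at $J$ is null--homotopic. Its Hopf invariant is $\pm\delta$, so $\Delta(M_i,J)=0$. Lemma \ref{lem:summand} now gives $\langle c_\phi,[J]\rangle\in\Delta(M,J)=0$, as claimed.

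Hence $c_\phi$ is an integral combination of the duals of the spheres in the $\NS^1\times\NS^2$ summands of $M$, and $\langle c_\phi,[K]\rangle\in m(K)\Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}.}

The kernel of $\pi_1(\FLeg(M))\to\pi_1(\FLegO(M))$ is $\pi_2(L\NS^2)/\im(\partial)$. Part (i) follows from Propositions \ref{prop:boundary} and \ref{prop:Delta}.

For (ii), let $\mu$ be the meridian. Take a $2$--sphere of knots based at $\gamma$, and let $\epsilon$ be the Euler number of its normal bundle on $\NS^2\times\{0\}$. The knot complements form a bundle over $\NS^2$. It contains the circle bundle of meridians at $t=0$, whose Euler number is $\epsilon$. By naturality, the connecting map $\pi_2(\NS^2)\to\pi_1(M\setminus K)$ sends a generator to $\mu^{\pm\epsilon}$. The image of this connecting map is central, so $\epsilon=0$. By Propositions \ref{prop:boundary} and \ref{prop:Delta}, $\im(\partial)$ is the subgroup $m\Z$ of $\pi_3(\NS^2)$. Since (\ref{eq:pi2L}) splits, the kernel is $\Z\oplus\Z_m$.

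It remains to prove surjectivity. A formal Legendrian embedding frames its knot: the vector $\nu$ is orthogonal to $F_1$, and we transport it along the path $F_s$ to a vector orthogonal to $F_0$. Two points in different components of a fiber of $\FLeg(M)\to\FLegO(M)$ differ by a map $\NS^1\times\NS^1\to\NS^2$ of degree $i\neq0$, so their framings differ by $2i$. If some loop of $\FLegO(M)$ did not lift to a loop, two such points would be joined by a path in $\FLeg(M)$. Two different framings of $K$ would then be isotopic, and $K$ would have only finitely many framings up to isotopy. By the theorem of Cahn, Chernov and Sadykov \cite{CCS}, this happens only if $K$ meets some sphere transversely in exactly one point. In that case $\mu=1$, against the hypothesis. \qed

\section{Horizontal embeddings in other Engel manifolds.}\label{sec:Engel}

Let $(M,\SD)$ be an Engel manifold with $M$ and $\SD$ oriented. The flag $\mathcal{W}\subseteq\SD\subseteq[\SD,\SD]\subseteq TM$ is then oriented, and it gives a trivialization of $TM$ whose first two vectors span $\SD$. By Theorem \ref{thm:CdP} and Lemma \ref{lem:pullback}, $\Hor(M)\simeq L\NS^1\times\hofib(D)$. As $L\NS^3$ is simply connected, every base point $\gamma$ gives an exact sequence
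\begin{equation}\label{eq:Engel}
0\to\Z_m\to\pi_1(\Hor(M))\to\pi_1(\Emb(\NS^1,M))\times\Z\to0.
\end{equation}
Here $m\Z$ is the image of $D_*\colon\pi_2(\Emb(\NS^1,M))\to\Z$, and $\Z_m$ is generated by the twist loop. In $\R^4$ we have $m=2$ \cite{FMP}. The smooth group on the right of (\ref{eq:Engel}) is studied, by means of the Dax invariant, in \cite{Kosanovic}.

\subsection{Aspherical manifolds.}

\begin{theorem}
Assume that $M$ is aspherical. If $\gamma$ is null--homotopic, then $m=2$. Otherwise $m=0$ and, for all $k\geq2$,
\[
\pi_k(\Hor(M))\cong\pi_k(\Emb(\NS^1,M))\oplus\pi_{k+1}(\NS^3)\oplus\pi_{k+2}(\NS^3).
\]
\end{theorem}
\begin{proof}
The values of $m$ are given by Proposition \ref{prop:aspherical}. Suppose that $\gamma$ is not null--homotopic, and let $\tilde{\mathcal{E}}$ be the universal cover of its component $\mathcal{E}$. The pullback of $\hofib(D)$ to $\tilde{\mathcal{E}}$ is a covering of the part of $\hofib(D)$ over $\mathcal{E}$. By Proposition \ref{prop:aspherical}(i) it is equivalent to $\tilde{\mathcal{E}}\times\Omega L\NS^3$. Finally, $\Omega L\NS^3\simeq\Omega\NS^3\times\Omega^2\NS^3$.
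\end{proof}

\subsection{The manifold $\NS^1\times\NS^3$.}

Without asphericity, $m$ depends on the Engel structure and is arbitrary.

\begin{proposition}
For every $m\geq0$ there is an Engel structure on $\NS^1\times\NS^3$ for which the kernel in (\ref{eq:Engel}) is $\Z_m$ at every knot homotopic to $\NS^1\times\{\mathrm{pt}\}$.
\end{proposition}
\begin{proof}
Write $\NS^1\times\NS^3=(\mathbb{H}\setminus\{0\})/(x\sim2x)$, where $\mathbb{H}$ denotes the quaternions, and put $q(x)=x/|x|$. Trivialize the tangent bundle by sending $v\in T_x\mathbb{H}$ to $q(x)^{m-1}v/|x|$. By the existence theorem of Casals, P\'erez, del Pino and Presas \cite{CPPP}, the flag of any trivialization of a $4$--manifold is homotopic to the flag of an Engel structure. So we may compute $D_*$ with this trivialization.

A $2$--sphere of knots in the given class lifts to injective curves $\tilde\gamma^z\colon\R\to\mathbb{H}\setminus\{0\}$ with $\tilde\gamma^z(t+1)=2\tilde\gamma^z(t)$. The normalized secants $q(\tilde\gamma^z(t+h)-\tilde\gamma^z(t))$, $0<h\leq1$, are $1$--periodic in $t$. They deform the euclidean unit tangent vector into $q\circ\tilde\gamma^z$. Hence $D\gamma^z$ is homotopic to $(q\circ\tilde\gamma^z)^m$, whose degree is $m\deg(q\circ\tilde\gamma^z)$. The degree of $q\circ\tilde\gamma^z$ takes all integer values, as shown by the graphs $\tilde\gamma^z(t)=2^t\psi(z,t)$ of maps $\psi\colon\NS^2\times\NS^1\to\NS^3$. So the image of $D_*$ is $m\Z$.
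\end{proof}

\begin{thebibliography}{99}

\bibitem{AFW} M. Aschenbrenner, S. Friedl, H. Wilton. 3--manifold groups. EMS Series of Lectures in Mathematics, 2015.

\bibitem{Bennequin} D. Bennequin. \emph{Entrelacements et \'equations de Pfaff.} Ast\'erisque 107--108 (1983), 87--161.

\bibitem{Budney} R. Budney. \emph{A family of embedding spaces.} Geom. Topol. Monogr. 13 (2008), 41--83.

\bibitem{BudneyKnots} R. Budney. \emph{Topology of knot spaces in dimension 3.} Proc. Lond. Math. Soc. 101 (2010), 477--496.

\bibitem{BC} R. Budney, F. Cohen. \emph{On the homology of the space of knots.} Geom. Topol. 13 (2009), 99--139.

\bibitem{CCS} P. Cahn, V. Chernov, R. Sadykov. \emph{The number of framings of a knot in a 3--manifold.} J. Knot Theory Ramifications 23 (2014); arXiv:1404.5851.

\bibitem{CPPP} R. Casals, J. L. P\'erez, \'A. del Pino, F. Presas. \emph{Existence $h$--principle for Engel structures.} Invent. Math. 210 (2017), 417--451.

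\bibitem{CdP} R. Casals, \'A. del Pino. \emph{Classification of Engel knots.} Math. Ann. 371 (2018); arXiv:1710.11034.

\bibitem{Chekanov} Y. Chekanov. \emph{Differential algebra of Legendrian links.} Invent. Math. 150 (2002), 441--483.

\bibitem{Eliashberg} Y. Eliashberg. \emph{Contact 3--manifolds twenty years since J. Martinet's work.} Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem{FMP} E. Fern\'andez, J. Mart\'inez-Aguinaga, F. Presas. \emph{Fundamental groups of formal Legendrian and horizontal embedding spaces.} arXiv:1711.04320.

\bibitem{FMP2} E. Fern\'andez, J. Mart\'inez-Aguinaga, F. Presas. \emph{Spaces of tight contact structures in dimension 3.} arXiv:2012.14948.

\bibitem{FM} E. Fern\'andez, H. Min. \emph{Spaces of Legendrian cables and Seifert fibered links.} arXiv:2310.12385.

\bibitem{HatcherHaken} A. Hatcher. \emph{Homeomorphisms of sufficiently large $P^2$--irreducible 3--manifolds.} Topology 15 (1976), 343--347.

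\bibitem{HatcherS1S2} A. Hatcher. \emph{On the diffeomorphism group of $S^1\times S^2$.} Proc. Amer. Math. Soc. 83 (1981), 427--430.

\bibitem{HatcherSmale} A. Hatcher. \emph{A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$.} Ann. of Math. 117 (1983), 553--607.

\bibitem{HatcherKnots} A. Hatcher. \emph{Spaces of knots.} arXiv:math/9909095.

\bibitem{HM} A. Hatcher, D. McCullough. \emph{Finiteness of classifying spaces of relative diffeomorphism groups of 3--manifolds.} Geom. Topol. 1 (1997), 91--109.

\bibitem{Ivanov} N. V. Ivanov. \emph{Groups of diffeomorphisms of Waldhausen manifolds.} Zap. Nauchn. Sem. LOMI 66 (1976), 172--176.

\bibitem{Kalman} T. K\'alm\'an. \emph{Contact homology and one parameter families of Legendrian knots.} Geom. Topol. 9 (2005), 2013--2078.

\bibitem{Kosanovic} D. Kosanovi\'c. \emph{On homotopy groups of spaces of embeddings of an arc or a circle: the Dax invariant.} Trans. Amer. Math. Soc. 377 (2024).

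\bibitem{MA} J. Mart\'inez-Aguinaga. \emph{Families of knots that cannot be made Legendrian parametrically.} arXiv:2609.18492.

\bibitem{Sinha} D. Sinha. \emph{Operads and knot spaces.} J. Amer. Math. Soc. 19 (2006), 461--486.

\bibitem{TW} V. Turchin, T. Willwacher. \emph{On the homotopy type of the spaces of spherical knots in $\R^n$.} M\"unster J. Math. 14 (2021); arXiv:2012.09965.

\end{thebibliography}
\end{document}
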